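\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}

\title{An elementary computation of the axial anomaly for generalized
Euclidean Taub-NUT metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the formulas of Cot\u aescu, Moroianu and
Visinescu for the index of the Dirac operator of the generalized Taub-NUT
metrics on annular domains and on balls. The sign of one monotone quadratic
form on $\cz^2$ decides which solutions obey the APS boundary condition.
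Neither an index theorem nor the spectral flow is used. The kernel and the
cokernel are obtained separately, and one of them always vanishes.

Pacs: 04.62.+v
\end{abstract}

\section{Introduction}

A gravitational background can spoil the conservation of the axial current
of a massless fermion. The defect is measured by the index of the Dirac
operator, that is, by the excess of zero modes of one chirality over the
other. On a domain with boundary these modes are subject to the spectral
condition of Atiyah, Patodi and Singer (APS) \cite{aps}.

For the generalized Taub-NUT metrics of Iwai and Katayama \cite{IK}, the
index on annular domains and on balls was found by Cot\u aescu, Moroianu and
Visinescu \cite[Theorems 8 and 10]{CMV}. They extend the APS index theorem
by a transgression term, deduce that the index on a cylinder is a spectral
flow, and evaluate the flow from Hitchin's eigenvalues for the Berger spheres
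\cite{hitch}. For the ball they also deform the metric and apply the APS
theorem once more. On a cylinder one can now quote instead the abstract
equality of index and spectral flow of van den Dungen and Ronge
\cite[Theorem 4.9]{DR}. That equality rests in turn on the corresponding
theorem over the real line and on a perturbation argument.

In this paper we count the zero modes directly. The Dirac equation splits
into ordinary differential systems of size one or two, which need not be
solved. In a system of size two, the real part of the product of one
component with the conjugate of the other is monotone. It also has opposite
signs on the two eigenlines of the boundary operator. These two observations
determine the kernel and the cokernel. Besides the Peter-Weyl theorem and
interior elliptic regularity, we quote only the standard fact that the
boundary problem is Fredholm, with cokernel given by the adjoint problem.

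The splitting is due to Hitchin \cite{hitch}, and we rederive it in a few
lines. The derivative of the product of the components was used by
A.~and S.~Moroianu \cite[Section 5]{MM} to exclude $L^2$ harmonic spinors on
the whole of $\rz^4$, and theirs is the argument closest to ours. What we add
is the comparison of its sign with the spectral subspaces at the boundary.
For a family of Einstein metrics where the twisted radial equation can be
integrated, Franchetti \cite{F} matched a count of explicit solutions with
the APS formula.

In Section 2 we write down the Dirac operator and the boundary condition.
Section 3 contains the splitting and the monotone form. The two index
formulas are proved in Section 4. There we also point out that, when the
outer sphere carries harmonic spinors, the boundary condition printed in
\cite{CMV} must be adjusted for the formulas to hold, and we give the index
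for both conventions. Section 5, which is not needed for these proofs, treats
unbounded domains. We close with a few remarks.

\section{The Dirac operator of an extended Taub-NUT metric}

\subsection{The metric}

Let $X_1,X_2,X_3$ be left-invariant vector fields on $S^3=SU(2)$, orthonormal
for the unit round metric, with $[X_1,X_2]=2X_3$ and cyclically. We write
$d\sigma$ for the round volume form. The Berger metric $g_\lambda$ is the one
for which $X_1,X_2,X_3/\lambda$ are orthonormal. The extended Taub-NUT metric
on $(0,\infty)\times S^3$ is
\[
ds_K^2=(ar+br^2)\Big(\frac{dr^2}{r^2}+4g_{\lambda(r)}\Big),\qquad
\lambda(r)=\frac1{\sqrt{1+cr+dr^2}},
\]
where $a\ge0$, $b>0$, $d>0$ and $c>-2\sqrt d$. We put $r=e^{2t}$ and denote
$d/dt$ by a prime. Then
\[
ds_K^2=\Omega^2(dt^2+g_\lambda),\qquad \Omega=2\sqrt{ar+br^2}.
\]
For $a>0$ the metric is smooth on $\rz^4$, with $\rho=e^t$ as Euclidean
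radius. Indeed, it equals
$4(a+b\rho^2)\big(g_{\rz^4}+\rho^{-2}(\lambda^2-1)\,\xi^2\big)$, where
$\xi=\rho^2g_1(X_3,\cdot)$ is a polynomial $1$-form and
$\rho^{-2}(\lambda^2-1)$ is a smooth function of $\rho^2$.

\subsection{The chiral Dirac equations}

Since $\rz\times S^3$ is simply connected, the orthonormal frame
\[
(e_0,e_1,e_2,e_3)=\Omega^{-1}(\partial_t,X_1,X_2,X_3/\lambda)
\]
lifts to its unique spin structure and trivializes the spinor bundle. Let
$\gamma_i$ be Clifford multiplication by $e_i$, with $\gamma_i^2=-1$. The
matrices $\tau_j=\gamma_0^{-1}\gamma_j$, $j=1,2,3$, give the Clifford
multiplication on the spheres $t=\mathrm{const}$. We take for
$\Sigma^+\simeq\cz^2$ the subspace where $\tau_1\tau_2\tau_3=1$. In a
suitable unitary basis of it $\tau_j=i\sigma_j$, with $\sigma_j$ the Pauli
matrices. We identify $\Sigma^-$ with $\Sigma^+$ by $\gamma_0$. These choices
give the signs of \cite{CMV}.

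\begin{lemma}\label{dirac}
Set $h=\Omega^{3/2}\lambda^{1/2}$. The chiral Dirac operators are
\[
D^\pm=(\Omega h)^{-1}(\pm\partial_t+A_\lambda)\,h,
\]
where $A_\lambda=\frac\lambda2+B_\lambda$ is the Dirac operator of
$(S^3,g_\lambda)$ and
\[
B_\lambda=i\sigma_1X_1+i\sigma_2X_2+\frac1\lambda(i\sigma_3X_3+1).
\]
\end{lemma}

\begin{proof}
By definition
$D=\sum\gamma_ie_i+\frac14\sum\Gamma_{ijk}\gamma_i\gamma_j\gamma_k$, where
$\Gamma_{ijk}=\langle\nabla_{e_i}e_j,e_k\rangle=-\Gamma_{ikj}$. Separate the
terms with a repeated index, and use
$C_{ijk}:=\langle[e_i,e_j],e_k\rangle=\Gamma_{ijk}+\Gamma_{jki}$ in the
others. This gives
\begin{equation}\label{frame}
D=\sum_i\gamma_i\big(e_i+\tfrac12\dv e_i\big)
+\tfrac14\sum_{i<j<k}(C_{ijk}+C_{jki}+C_{kij})\,\gamma_i\gamma_j\gamma_k .
\end{equation}
The volume form is $\Omega h^2\,dt\,d\sigma$, so $\dv e_0=2h'/(\Omega h)$ and
the other divergences vanish. Each $[e_0,e_j]$ is a multiple of $e_j$, so
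only the triple $123$ enters the last sum. For it we have
$C_{123}=2\lambda/\Omega$ and $C_{231}=C_{312}=2/(\lambda\Omega)$. Hence
\[
D=\frac{\gamma_0}{\Omega}\Big[\partial_t+\frac{h'}h+\tau_1X_1+\tau_2X_2
+\frac{\tau_3X_3}\lambda
+\Big(\frac\lambda2+\frac1\lambda\Big)\tau_1\tau_2\tau_3\Big].
\]
This is the formula for $D^+$. The one for $D^-$ follows because $\gamma_0$
anticommutes with each $\tau_j$. Applied to $g_\lambda$, eq.~(\ref{frame})
gives $A_\lambda$.
\end{proof}

For spinors $\phi$ and $\psi$ of positive and negative chirality, put
\[
v=he^{\theta}\phi,\qquad w=he^{-\theta}\psi,\qquad
\theta(t)=\tfrac12\int_0^t\lambda(e^{2s})\,ds .
\]
The equations $D^+\phi=0$ and $D^-\psi=0$ become
\begin{equation}\label{ode}
v'=-B_\lambda v,\qquad w'=B_\lambda w,
\end{equation}
and the $L^2$ densities are
\begin{equation}\label{dens}
|\phi|^2\,\vol=\Omega e^{-2\theta}|v|^2\,dt\,d\sigma,\qquad
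|\psi|^2\,\vol=\Omega e^{2\theta}|w|^2\,dt\,d\sigma .
\end{equation}

\subsection{The boundary condition}

Let $E^-_\lambda$ and $E^+_\lambda$ be the spectral subspaces of $A_\lambda$
in $L^2(S^3,\cz^2)$ for $(-\infty,0)$ and $[0,\infty)$. They are also those
of $\Omega^{-1}A_\lambda$, the Dirac operator of a sphere $t=\mathrm{const}$.
On the annular domain $X_{l_1,l_2}=\{l_1\le r\le l_2\}$, $0<l_1<l_2$, write
$t_i=\frac12\log l_i$ and $\lambda_i=\lambda(l_i)$. The APS condition for
$D^+$ is
\begin{equation}\label{bc}
v(t_1)\in E^-_{\lambda_1},\qquad v(t_2)\in E^+_{\lambda_2}.
\end{equation}
By Lemma \ref{dirac}, the boundary term in Green's formula is
$\big[\int_{S^3}\langle v,w\rangle\,d\sigma\big]_{t_1}^{t_2}$. The adjoint
condition is therefore given by the orthogonal complements:
\begin{equation}\label{abc}
w(t_1)\in E^+_{\lambda_1},\qquad w(t_2)\in E^-_{\lambda_2}.
\end{equation}
On the ball $X_l=\{r\le l\}\subset\rz^4$ we set $l_2=l$ and keep only the
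conditions at $t_2$.

We use the following general fact \cite[Sections 7 and 8]{BB}, whose first
half is also the starting point of \cite{CMV}. \emph{On a compact spin
manifold with boundary, $D^+$ acting on smooth spinors which satisfy the APS
condition has finite-dimensional kernel and cokernel. The cokernel is
isomorphic to the space of smooth solutions of $D^-\psi=0$ which satisfy the
adjoint condition.} This holds for either treatment of the boundary zero
modes, and says nothing about the value of the index.

\section{Invariant blocks over Berger spheres}

\begin{lemma}[after \cite{hitch}]\label{blocks}
The space $L^2(S^3,\cz^2)$ is an orthogonal sum of blocks which consist of
smooth functions, do not depend on $\lambda$, and are invariant under every
$B_\lambda$. There are one-dimensional blocks, on which $B_\lambda=n/\lambda$
for an integer $n\ge1$. All the other blocks are two-dimensional: for each
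pair of integers $p,q\ge1$ there are $p+q$ blocks of type $(p,q)$, on which,
in a fixed orthonormal basis,
\begin{equation}\label{B}
B_\lambda=\begin{pmatrix}(p-q)/\lambda&2\sqrt{pq}\\
2\sqrt{pq}&(q-p)/\lambda\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The $J_k=\frac i2X_k$ are angular momentum operators, $[J_1,J_2]=iJ_3$. With
$J_\pm=J_1\pm iJ_2$ we have
\[
B_\lambda=\begin{pmatrix}(1+2J_3)/\lambda&2J_-\\
2J_+&(1-2J_3)/\lambda\end{pmatrix}.
\]
By the Peter-Weyl theorem, $L^2(S^3)$ is the orthogonal sum of $2j+1$ copies
of the representation of spin $j$, for $j=0,\frac12,1,\dots$ In each copy
take the usual orthonormal basis $f_{-j},\dots,f_j$, so that $J_3f_m=mf_m$
and
\[
J_+f_m=\sqrt{pq}\,f_{m+1},\qquad J_-f_{m+1}=\sqrt{pq}\,f_m,\qquad
p=j+m+1,\quad q=j-m .
\]
For $-j\le m<j$ the vectors $(f_m,0)$ and $(0,f_{m+1})$ span a block of type
$(p,q)$, since $p-q=2m+1$. Each pair with $p+q=2j+1$ occurs once per copy.
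The remaining vectors $(f_j,0)$ and $(0,f_{-j})$ have eigenvalue
$(2j+1)/\lambda$.
\end{proof}

The one-dimensional blocks always lie in $E^+_\lambda$. On a block of type
$(p,q)$ the eigenvalues of $A_\lambda$ are
\[
\frac\lambda2\pm\mu,\qquad \mu=\sqrt{\frac{(p-q)^2}{\lambda^2}+4pq}.
\]
The smaller one increases strictly with $\lambda$, and changes sign at the
unique positive root $\lambda_{pq}$ of
$\lambda^2=2\sqrt{(p-q)^2+4\lambda^2pq}$. Note that
$\lambda_{pq}\ge4\sqrt{pq}$ and $\lambda_{11}=4$. The counting functions of
\cite{CMV} are the finite sums
\[
N(\lambda)=\sum_{\lambda_{pq}=\lambda}(p+q),\qquad
S(\lambda)=\sum_{\lambda_{pq}\le\lambda}(p+q).
\]

On a block of type $(p,q)$, with coordinates as in eq.~(\ref{B}), consider
the indefinite form
\[
Q(z)=\langle\sigma_1z,z\rangle=2\,\Re(z_1\bar z_2),\qquad |Q(z)|\le|z|^2 .
\]

\begin{lemma}\label{sign}
Fix a block of type $(p,q)$.
\begin{enumerate}
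\item[(i)] For $\lambda\ge\lambda_{pq}$ the block lies in $E^+_\lambda$. For
$\lambda<\lambda_{pq}$ it is the sum of a line in $E^+_\lambda$, on which $Q$
is positive definite, and a line in $E^-_\lambda$, on which $Q$ is negative
definite.
\item[(ii)] For any positive function $\lambda(t)$, the solutions of
eq.~(\ref{ode}) in the block satisfy
\[
Q(v)'=-4\sqrt{pq}\,|v|^2,\qquad Q(w)'=4\sqrt{pq}\,|w|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
From eq.~(\ref{B}), $\sigma_1B_\lambda+B_\lambda\sigma_1=4\sqrt{pq}$. This
gives (ii) at once. For an eigenvector $B_\lambda z=\pm\mu z$ it gives
$\pm2\mu\,Q(z)=4\sqrt{pq}\,|z|^2$, and (i) follows.
\end{proof}

\section{The index on annular domains and on balls}

The orthogonal projection onto a block commutes with $\partial_t$ and with
every $A_\lambda$. It therefore preserves eq.~(\ref{ode}) and the boundary
conditions, and we may count solutions one block at a time.

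\begin{theorem}\label{annulus}
On $(X_{l_1,l_2},ds_K^2)$ with the APS condition (\ref{bc}),
\[
\dim\ker D^+=\sum_{\lambda_1<\lambda_{pq}\le\lambda_2}(p+q),\qquad
\dim\coker D^+=\sum_{\lambda_2<\lambda_{pq}\le\lambda_1}(p+q).
\]
In particular
\[
\ind(D^+)=S(\lambda(l_2))-S(\lambda(l_1)).
\]
\end{theorem}

\begin{proof}
In a one-dimensional block, or in a block with $\lambda_{pq}\le\lambda_1$,
the condition at $t_1$ forces $v=0$. In a block with
$\lambda_1<\lambda_{pq}$ it leaves one non-zero solution up to scale, and
Lemma \ref{sign} gives
\[
Q(v(t_2))<Q(v(t_1))<0 .
\]
By Lemma \ref{sign}(i), such a vector $v(t_2)$ lies in $E^+_{\lambda_2}$ if
and only if $\lambda_{pq}\le\lambda_2$. This proves the formula for the
kernel, whatever the function $\lambda(t)$. The substitution $t\mapsto-t$
turns the problem (\ref{ode}), (\ref{abc}) for $w$ into the problem for $v$
with $\lambda_1$ and $\lambda_2$ interchanged, which gives the cokernel.
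\end{proof}

\begin{cor}
If $c>-\sqrt{15d}/2$, then $D^+$ is invertible on every annular domain.
\end{cor}

\begin{proof}
In this range $1+cr+dr^2>1/16$ for all $r>0$, so
$\lambda(r)<4\le\lambda_{pq}$.
\end{proof}

For the ball, the condition at the inner sphere is replaced by smoothness at
the origin. We write $f\asymp g$ when $f/g$ stays between two positive
constants.

\begin{theorem}\label{ball}
Let $a>0$. On $(X_l,ds_K^2)$ with the APS condition, $D^+$ is surjective and
\[
\ind(D^+)=\dim\ker D^+=S(\lambda(l)).
\]
\end{theorem}

\begin{proof}
A harmonic spinor $\phi$ on $X_l\setminus\{0\}$, of either chirality, extends
smoothly over the origin if and only if it is square-integrable. Indeed, let
$\chi_\epsilon$ be a cut-off equal to $0$ for $\rho<\epsilon$ and to $1$ for
$\rho>2\epsilon$, with $|d\chi_\epsilon|=O(1/\epsilon)$. Then
$\|d\chi_\epsilon\|_{L^2}=O(\epsilon)$, so for $\phi\in L^2$ we get
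$D(\chi_\epsilon\phi)=d\chi_\epsilon\cdot\phi\to0$ in $L^1$. Thus $D\phi=0$
across the origin in distributions, and elliptic regularity applies. Call
such solutions \emph{regular}. Square-integrability passes to the components,
so we can again work in one block.

As $t\to-\infty$ we have $\Omega\asymp e^t$, $\lambda=1+O(e^{2t})$ and
$e^{2\theta}\asymp e^t$. Hence $v$ and $w$ tend to $0$ for regular solutions.
Also, by eq.~(\ref{dens}), $v$ is regular if
$\int_{-\infty}^{t_2}|v|^2dt<\infty$.

A one-dimensional block contributes nothing. There $|v|$ is non-increasing,
so a regular $v$ vanishes, while $w(t_2)\in E^-_{\lambda_2}$ forces $w=0$.

In a block of type $(p,q)$, the form $Q$ tends to $0$ at $-\infty$ along
regular solutions. By Lemma \ref{sign}(ii), the non-zero ones satisfy
\begin{equation}\label{end}
Q(v(t_2))<0,\qquad Q(w(t_2))>0 .
\end{equation}
The second inequality excludes $w(t_2)\in E^-_{\lambda_2}$, so the cokernel
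is zero. The first shows that the regular $v$ form a space of dimension at
most one, since $Q$ is indefinite. It also shows that a non-zero regular $v$
obeys the boundary condition if and only if $\lambda_{pq}\le\lambda_2$.

It remains to find a non-zero regular $v$. For $T\le t_2$, the solutions with
$|v(t_2)|=1$ and $Q(v(T))\le0$ form a non-empty compact set. These sets
shrink as $T$ decreases, by Lemma \ref{sign}(ii), so they have a common
element $v$. (This is the classical construction of monotone solutions, see
\cite[Chapter XIV]{hart}.) For every $T$,
\[
4\sqrt{pq}\int_T^{t_2}|v|^2\,dt=Q(v(T))-Q(v(t_2))\le1,
\]
so $v$ is regular.
\end{proof}

Both index formulas are now proved. Two remarks deal with their borderline
cases.

\begin{remark}
Condition (\ref{bc}) admits the harmonic spinors of the outer sphere. In
\cite[Theorem 4]{CMV} they are excluded on both spheres. The two conditions
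coincide unless $N(\lambda_2)\neq0$. If the harmonic spinors are excluded at
$t_2$, a block with $\lambda_{pq}=\lambda_2$ splits there into the same two
lines as a block with $\lambda_{pq}>\lambda_2$. The proofs above then apply
unchanged and give the indices
\[
S(\lambda_2)-N(\lambda_2)-S(\lambda_1)\qquad\text{and}\qquad
S(\lambda_2)-N(\lambda_2).
\]
For instance, if $\lambda_1<\lambda_2=4$ the index is $0$ with that
convention and $2$ with (\ref{bc}). At these exceptional radii the formulas
of \cite{CMV} must therefore be read with (\ref{bc}). The same correction
appears in general form in \cite[Lemma 3]{BZ}.
\end{remark}

\begin{remark}
For $a=0$ the origin is a conical point and the metric has no smooth
extension. Theorem \ref{ball} still holds if the kernel and the cokernel are
understood as spaces of $L^2$ solutions on $X_l\setminus\{0\}$. The weights
in eq.~(\ref{dens}) are now $\asymp e^t$ and $\asymp e^{3t}$, so the solution
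constructed above is in $L^2$. In a one-dimensional block a non-zero $v$ has
$|v|\asymp e^{-nt}$ and is not in $L^2$. In the other blocks $|Q'|\ge4|Q|$.
If $Q(v)>0$ or $Q(w)<0$ at some time, then $|Q|$ grows at least like
$e^{-4t}$ as $t\to-\infty$, and the solution is not in $L^2$. Thus
(\ref{end}) holds for non-zero $L^2$ solutions, and the count is the same.
\end{remark}

\section{Unbounded domains}

Two $L^2$ index problems were left open in \cite{CMV}. On $\rz^4$ the
solutions form a finite-dimensional space by \cite{MV}, and their absence was
proved in \cite{MM}, where the constants $a,b,c,d$ are taken positive. Lemma
\ref{sign} settles both problems.

\begin{theorem}
For $a>0$ there is no non-zero $L^2$ harmonic spinor on $(\rz^4,ds_K^2)$. On
$\{r\ge l\}$, with the inner conditions of (\ref{bc}) and (\ref{abc}) at
$l_1=l$, the spaces of $L^2$ solutions of $D^+$ and $D^-$ have dimensions $0$
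and $S(\lambda(l))$.
\end{theorem}

\begin{proof}
As $t\to+\infty$, $\theta$ is bounded, so both weights in eq.~(\ref{dens})
are $\asymp e^{2t}$. This rules out a non-zero $w$ in a one-dimensional
block, where $|w|$ increases. It also rules out any solution with $Q(v)<0$ or
$Q(w)>0$ at some time, since $|Q|$ increases from then on. By Lemma
\ref{sign}(i) and the proof of Theorem \ref{ball}, these cases cover all
non-zero solutions allowed by the inner condition, except for $w$ on
$\{r\ge l\}$ in the blocks with $\lambda_{pq}\le\lambda(l)$.

In such a block the inner condition is void. A non-zero $L^2$ solution must
have $Q(w)<0$ throughout, so there is at most one up to scale. The
compactness argument of Theorem \ref{ball}, with time reversed, yields a
non-zero $w$ with $Q(w)\le0$ throughout. From $Q'\ge4|Q|$ we get
$\int_t^\infty|w|^2\le\frac14|Q(w(t))|=O(e^{-4t})$. Hence $e^{2t}|w|^2$ is
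integrable.
\end{proof}

\section{Concluding remarks}

The axial anomaly of an extended Taub-NUT metric on an annular domain or a
ball involves no cancellation. All the zero modes have the same chirality,
and there is exactly one for each block whose threshold $\lambda_{pq}$ is
passed between the two ends.

The particular form of the metric plays almost no role. The proof of Theorem
\ref{annulus} holds for arbitrary smooth positive functions $\Omega(t)$ and
$\lambda(t)$, and that of Theorem \ref{ball} uses only their behavior at the
origin in addition.

\end{document}
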